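\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\spare}{\mathcal{S}}

\title{Replacement Disjoint Paths via Shortest Cycles in Rail Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em rail graph} is, roughly, an undirected graph with $k$
additional one-way paths of negative-cost arcs. For every fixed $k$,
we find the cost of a shortest cycle through each arc of these paths
in near-linear total time. This yields a near-linear-time randomized
algorithm for the replacement problem on $k$ disjoint paths: given $k$
disjoint $rs$-paths of minimum total weight in an undirected graph,
compute the new optimum after the failure of each single edge or node.
With $n$ nodes, $m$ edges, and weights in $\{1,\ldots,W\}$, the running
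time is $m\cdot(O(\log n))^{k+2}\log(nW)$. In particular, all Vickrey
payments of a $k$-path auction are computable in near-linear time. To
our knowledge, this was known only for $k=1$, and the best bound on
sparse graphs for $k\geq2$ was quadratic. We also give (1) an oracle
for the optimum after an edge insertion and (2) a deterministic
algorithm for directed acyclic graphs, both with linear dependence on
$k$.
\end{abstract}

\section{Introduction}

Finding $k$ disjoint paths of minimum total weight between two
terminals is a basic problem of network design, and $k$ shortest-path
computations solve it~\cite{Suurballe74}. We ask how the optimum
changes when one edge or node fails. Let $G$ be a connected simple
graph with $n$ nodes, $m$ edges, edge weights $w$, and distinct nodes
$r$ and $s$. A {\em system} is a set of $k$ disjoint $rs$-paths. Let
$\opt(G)$ be the least total weight of a system, or $\infty$ if there
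is none. The {\em replacement disjoint-paths problem} for a given
optimal system $\PP$ has two versions.
\begin{itemize}
\item In the {\em edge-avoiding version}, the paths of a system must be
edge-disjoint. We want $\opt(G-e)$ for every edge $e$ of $\PP$.
\item In the {\em node-avoiding version}, the paths of a system may
share only $r$ and $s$. We want $\opt(G-v)$ for every other node $v$ of
$\PP$.
\end{itemize}
The case $k=1$ is the replacement-paths problem. On undirected graphs
and directed acyclic graphs, Lee and Lu~\cite{LeeL14} reduced that case
in linear time to single-source shortest paths. For $k\geq2$, the best
method that we know of on sparse graphs spends one shortest-path
computation on each failure, and so takes quadratic time even for
$k=2$. We show that, for every fixed $k$, all failures together cost
only a polylogarithmic factor more than finding $\PP$.

\begin{theorem}
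\label{thm:main}
There is an absolute constant $\gamma$ for which the following holds.
If $G$ is undirected and has weights in $\{1,\ldots,W\}$, then both
versions of the replacement disjoint-paths problem can be solved
exactly, with high probability, in
$O(m\,(\gamma\log n)^{k+2}\log(nW))$ time.
\end{theorem}

\begin{table}[t]
\caption{Bounds for the replacement disjoint-paths problem. The earlier
bounds for $k\geq2$ use one shortest-path computation per failure.}
\label{tab:bounds}
\begin{center}
\small
\begin{tabular}{|c||c||c|}
\hline
&earlier&this paper\\
\hline\hline
undirected, $k=1$&$O(m)$ plus $O(1)$ shortest-path trees~\cite{LeeL14}&\\
\hline
undirected, $k\geq2$&$O(kn(m+n\log n))$&$O(m(\gamma\log n)^{k+2}\log(nW))$\\
\hline
directed acyclic, $k=1$&$O(m)$~\cite{LeeL14}&\\
\hline
directed acyclic, $k\geq2$&$O(kn(m+n\log n))$&$O(k(m+n\log n)\log n)$\\
\hline
\end{tabular}
\end{center}
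\end{table}

For polynomially bounded weights, the time is near-linear for fixed
$k$, and it is $m^{1+o(1)}$ whenever $k=o(\log n/\log\log n)$. When a
buyer procures $k$ disjoint paths from the owners of the edges, the
Vickrey payment for an edge $e$ of $\PP$ is
$\opt(G-e)-\opt(G)+w(e)$. Nisan and Ronen~\cite{NisanR99} asked, for
$k=1$, whether the payments can be found faster than one at a time.
Theorem~\ref{thm:main} gives a positive answer on undirected graphs for
every fixed $k$. It also finds the most vital edge or node of an
optimal system within the same time.

One of our lemmas also handles the opposite change, the arrival of a
new edge.

\begin{theorem}
\label{thm:insert}
In either version of the setting of Theorem~\ref{thm:main}, $G$ can be
preprocessed in $O(km\log^2n\log(nW))$ time so that the following holds
with high probability. Given two nodes and a positive integer, the
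optimum after joining the nodes by a new edge of that weight can be
reported in $O(k\log n\log(nW))$ time.
\end{theorem}

Directed acyclic graphs are much easier.

\begin{theorem}
\label{thm:dag}
If $G$ is a directed acyclic graph with real weights, then both
versions of the replacement disjoint-paths problem can be solved
deterministically in $O(k(m+n\log n)\log n)$ time.
\end{theorem}

See Table~\ref{tab:bounds} for a summary.

\subsection{Technical overview}

Regard $\PP$ as a flow. In the residual graph, an unused edge can be
traversed in both directions, while each path of $\PP$ becomes a one-way
path of negative-cost arcs from $s$ down to $r$. We call such a path a
{\em rail}. The price of losing an edge of $\PP$ is the cost of a
shortest cycle through the corresponding rail arc.

We treat one rail $T$ at a time, by divide and conquer. Take the median
node $t$ of the current part of $T$. Call a node {\em high} if going
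from it to $t$ is cheaper than coming back, and {\em low} if the
opposite holds. Each rail has its high nodes above its low nodes. We
pick a few {\em pivots}, including the nodes where the rails change
from low to high, and find the best cycles through each pivot. For
$k=1$, every remaining cycle of an arc above $t$ consists of high nodes,
because a path that leaves the rail can be walked backward at the same
cost. The graph thus splits into two disjoint subproblems. For larger
$k$ this argument fails, since a path that slides down another rail
cannot be walked backward. A node may then be needed on both sides of
$t$, and copying it at every level would lead back to quadratic time.

Two facts limit the copying. First, suppose that a shortest path from a
node above $t$ reaches a low node $x$. Then it passes a {\em gate}, a
place on another rail where an inequality that depends only on $t$ and
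$x$ stops being true. Each rail has just one candidate place. So a copy
of $x$ can guess the rail of its gate and follow the gate through the
recursion by binary search. Further copies are needed only when the
gate itself turns out to be low, and then the path has a new gate
earlier on.

Second, no rail supplies two gates of such a sequence. Otherwise the
path would lead from a high node to a low node of one rail. That
subpath has negative cost, and we show that any path of negative cost
makes more than half of its descent along rails, with height measured
by a feasible potential. Cutting the rails at a few random heights
therefore puts a pivot on it. Consequently each node is copied only
$(O(\log n))^{k-1}$ times per level.

\subsection{Related work}

Near-linear algorithms for undirected replacement paths are due to
Malik, Mittal, and Gupta~\cite{MalikMG89} and Hershberger and
Suri~\cite{HershbergerS01} for edges, and to Nardelli, Proietti, and
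Widmayer~\cite{NardelliPW03} for nodes. Our high and low nodes play the
role of the cuts of a shortest-path tree in these papers and
in~\cite{LeeL14}. With the shortest-path algorithm of Gholami,
Hajiaghayi, and Mittal~\cite{GholamiHM26}, the reductions
of~\cite{LeeL14} solve the case $k=1$ in $O(m(\log^*n)^2)$ time for real
weights. Our algorithm does not improve on that case.

On general directed graphs, the case $k=1$ is already subcubically
equivalent to all-pairs shortest paths~\cite{WilliamsW18}. The
all-pairs algorithm of Alman and Vassilevska Williams~\cite{AlmanW26},
applied to the residual graph, solves our problem in $O(n^{2.9995})$
time for polynomially bounded integer weights. This beats the earlier
bounds of Table~\ref{tab:bounds} only on very dense graphs. Recursion
on the positions of the given path was used for directed graphs by
Emek, Peleg, and Roditty~\cite{EmekPR10} and by
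Bernstein~\cite{Bernstein10}. Roditty and Zwick~\cite{RodittyZ05} caught
long detours with random nodes. Our random heights adapt the familiar
device of cutting at a random level of a potential.

Suurballe and Tarjan~\cite{SuurballeT84} computed shortest pairs of
disjoint paths from one source to all targets. Auctions for $k$
disjoint paths were studied with regard to overpayment
in~\cite{KempeSM10,ChenEGP10}. See~\cite{NoglerW26,HaradaT26} for recent
work on a single path under several failures.

\subsection{Road map}

Section~\ref{sec:prelim} defines rail graphs, reduces both versions of
the undirected problem to them, and proves Theorem~\ref{thm:dag}.
Section~\ref{sec:rail} gives the algorithms for rail graphs, from which
Theorems~\ref{thm:main} and~\ref{thm:insert} follow.
Section~\ref{sec:conclude} discusses what is left open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms have base two. Arithmetic on $O(\log(nW))$-bit integers
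takes constant time. High probability means probability at least
$1-1/n$. For a directed graph $D$ with arc costs $c$, let $d_D(x,y)$ be
the distance from $x$ to $y$. A function $\pi$ on the nodes is a {\em
potential} if the {\em reduced cost} $c(x,y)+\pi(x)-\pi(y)$ of every
arc is nonnegative. Given a potential, Dijkstra's algorithm finds
distances in $D$ and in its subgraphs.

\begin{lemma}
\label{lem:flow}
Let $\phi$ be an integral minimum-cost $rs$-flow of value $k$ in a
directed graph with unit capacities, and let $\Gamma$ be its residual
graph.
\begin{enumerate}
\item After deleting an arc $(u,v)$ used by $\phi$, the minimum cost is
$c(\phi)-c(u,v)+d_\Gamma(u,v)$.
\item After adding a unit-capacity arc $(x,y)$, the minimum cost is
$c(\phi)+\min\{0,c(x,y)+d_\Gamma(y,x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any integral flow of value $k$ differs from $\phi$ by arc-disjoint
residual cycles, and $\Gamma$ has no negative cycle. In the first case,
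exactly one of the cycles contains the reversal of $(u,v)$. In the
second, at most one contains the new arc. This gives the lower bounds.
Pushing one unit around a shortest such cycle, or in the second case
possibly keeping $\phi$, attains them.
\end{proof}

The successive-shortest-path algorithm~\cite[Chapter~9]{AhujaMO93}
finds a potential for $\Gamma$ in $O(k(m+n\log n))$ time on the networks
used below. By complementary slackness, it is valid whichever optimal
flow is given. If the costs are integers in $\{0,\ldots,W\}$ and each
search is truncated at the distance of $s$, then its values are integers
of absolute value $O(nW)$.

A {\em rail graph} is a directed graph $D$ with integer arc costs, an
integer potential $\pi$, and the following structure.
\begin{itemize}
\item There are $k$ node-disjoint directed paths, the {\em rails}, all
of whose arcs have negative cost. We picture them pointing downward, so
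the tail of a rail arc is directly {\em above} its head. A rail node is
{\em inner} if it is not an end of its rail.
\item The nodes are partitioned into {\em sites}. A site is either one
node or two consecutive inner nodes of a rail. We write $y^+$ and $y^-$
for the upper and lower node of the site of $y$. For a one-node site,
$y^+=y^-=y$.
\item The arcs not on rails are {\em links}. They come in {\em twin}
pairs $(x^+,y^-)$ and $(y^+,x^-)$ of equal cost.
\item One node on no rail, the {\em apex}, is linked to every other
one-node site. The ends of the rails have no other links.
\end{itemize}
Two-node sites are needed only for the node-avoiding version. The apex
only serves to make all distances finite. If $y$ is above $y'$ on a
rail, then for every node $x$ we have
\begin{equation}
\label{eq:mono}
\pi(y)>\pi(y'),\quad d_D(y,y')<0,\quad
d_D(y,x)<d_D(y',x),\quad d_D(x,y')<d_D(x,y).
\end{equation}
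The {\em return problem} on $D$ asks for $d_D(u,v)$ for every rail arc
$(v,u)$ whose ends are inner.

The {\em mirror} of $D$ is obtained by reversing all arcs and negating
$\pi$. It is a rail graph in which above and below are exchanged, and
so are $y^+$ and $y^-$.

Let $X$ be a union of sites that includes the apex and the ends of all
rails. The {\em restriction} of $D$ to $X$ has node set $X$ and keeps
the links within $X$. It joins consecutive surviving nodes of each rail
by an arc whose cost is that of the part of the rail between them. A
restriction is a rail graph with the same potential. Its distances are
at least those of $D$, and it contains every path of $D$ whose nodes lie
in $X$.

\subsection{The edge-avoiding version as a return problem}

\begin{lemma}
\label{lem:edge}
In the edge-avoiding version on an undirected graph, it takes
$O(k(m+n\log n))$ time to build a rail graph $D$ with $k$ rails, $O(m)$
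nodes and arcs, and $|\pi|=O(nW)$, such that
\begin{enumerate}
\item the replacement disjoint-paths problem reduces in $O(m)$ time to
the return problem on $D$, and
\item each query of Theorem~\ref{thm:insert} reduces in $O(1)$ time to
finding $\min\{0,d_D(x,y)\}$ for two pairs $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each edge by two opposite unit-capacity arcs. As the weights are
positive, a minimum-cost flow never uses both, and its cost is the
optimum weight of a system. Let $\Gamma$ be the residual graph of the
flow along $\PP$. For each edge $uv$ that $\PP$ traverses from $u$ to
$v$, $\Gamma$ has two arcs from $v$ to $u$, of costs $-w(uv)$ and
$w(uv)$. Delete the second, which changes no distance. The edges outside
$\PP$ form twin pairs of links.

Give each path of $\PP$ private copies of its nodes, and move its
reversed arcs to the copies. Join each copy to its original by twin
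links of cost zero, and give it the same potential. This produces $k$
node-disjoint rails and preserves distances. Extend each rail at both
ends by a new node and an arc of cost $-1$, extending $\pi$ so that the
new arcs have reduced cost zero. Choose $U=O(nW)$ that bounds $|\pi|$
and the cost of every simple path. Add an apex of potential zero whose
links cost $3U$. A path through the apex costs at least $2U$. So a
distance between old nodes is unchanged if it was finite, and exceeds
$U$ otherwise.

By Lemma~\ref{lem:flow}, $\opt(G-uv)=\opt(G)-w(uv)+d_\Gamma(u,v)$ for
each edge $uv$ as above. After inserting an edge $xy$ of weight $b>0$,
the optimum is
$\opt(G)+\min\{0,\,b+d_\Gamma(y,x),\,b+d_\Gamma(x,y)\}$, in which only
negative distances matter.
\end{proof}

\subsection{The node-avoiding version as a return problem}

\begin{lemma}
\label{lem:node}
Lemma~\ref{lem:edge} also holds for the node-avoiding version.
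\end{lemma}

\begin{proof}
Split each node $v\notin\{r,s\}$ into an arc $(v^-,v^+)$ of cost zero,
and put $r^\pm=r$ and $s^\pm=s$. Replace each edge $xy$ by arcs
$(x^+,y^-)$ and $(y^+,x^-)$. All capacities are one. Let $\Gamma$ be the
residual graph of the flow along $\PP$. By Lemma~\ref{lem:flow},
$\opt(G-v)=\opt(G)+d_\Gamma(v^-,v^+)$ for each node $v\notin\{r,s\}$ of
$\PP$. Inserting an edge $xy$ of weight $b$ changes the optimum by
$\min\{0,\,b+d_\Gamma(y^-,x^+),\,b+d_\Gamma(x^-,y^+)\}$.

For each edge $uv$ that $\PP$ traverses from $u$ to $v$, delete the
unused arc $(v^+,u^-)$. The path $v^+,v^-,u^+,u^-$ is cheaper, so no
distance changes. For each node $v$ outside $\PP$, contract $v^-$ and
$v^+$ back into one node with the potential of $v^+$. The nodes of $\PP$
that remain split are the two-node sites. Give each path of $\PP$
private copies of $r$ and $s$ as in the previous proof.

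It remains to make all rail arcs strictly negative. Let
$\sigma(v^+)=1$ and $\sigma(v^-)=-1$ on two-node sites, and let
$\sigma=0$ elsewhere. Replace each cost $c(x,y)$ by
$3c(x,y)+\sigma(y)-\sigma(x)$, and replace $\pi$ by $3\pi+\sigma$. Twin
links still have equal costs. An arc inside a site now costs $-2$, and
every other rail arc costs at most $-1$. Each distance $d(x,y)$ becomes
$3d(x,y)+\sigma(y)-\sigma(x)$, so negative distances stay negative and
the old values can be recovered. Add the rail ends and the apex as
before.
\end{proof}

\subsection{Directed acyclic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
In the node-avoiding version, first split the nodes into arcs, which
keeps the graph acyclic. An initial potential is obtained in linear
time, so a potential for the residual graph $\Gamma$ takes
$O(k(m+n\log n))$ time. By Lemma~\ref{lem:flow}, we need $d_\Gamma(u,v)$
for each flow arc $(u,v)$.

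Recurse on intervals $I$ of a topological order. Cut $I$ into halves.
At most $k$ flow arcs go from the first half to the second. For each end
$z$ of such an arc, compute the distances to and from $z$ in the induced
subgraph $\Gamma[I]$. For each flow arc $(u,v)$ inside $I$, record the
cost of going from $u$ to $v$ via $z$. Then recurse on both halves.

Suppose that a shortest $uv$-path lies in $\Gamma[I]$ and meets both
halves. Together with the reversed arc $(v,u)$ it forms a cycle, which
must cross the cut backward. Only reversed flow arcs do so. Hence the
path contains some $z$, and its cost is recorded. Otherwise the path
lies in one half, and the recursion finds it. Each of the $O(\log n)$
levels takes $O(k(m+n\log n))$ time.
\end{proof}

\section{The return problem in near-linear time}
\label{sec:rail}

Throughout this section, $D$ is a rail graph with $k$ rails and $N$
nodes and arcs in total, $U\geq2$ bounds $|\pi|$, and
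$L=1+\lfloor\log N\rfloor$. Our goal is the next lemma. With
Lemmas~\ref{lem:edge} and~\ref{lem:node} it implies
Theorem~\ref{thm:main}, since $L=O(\log n)$ and $k^3=2^{O(k)}$.

\begin{lemma}
\label{lem:main}
The return problem on $D$ can be solved in $O(k^3NL^{k+2}\log U)$ time
with probability at least $1-1/N$.
\end{lemma}

Subsection~\ref{sub:negative} studies paths of negative cost and
proves Theorem~\ref{thm:insert}. Subsection~\ref{sub:pivots} sets up the
recursion, Subsection~\ref{sub:gates} shows where the remaining shortest
paths must pass, and Subsection~\ref{sub:proof} completes the proof.

\subsection{Paths of negative cost}
\label{sub:negative}

A {\em height} is a number in $\mathbb{Z}+\frac12$. A rail arc {\em
spans} a height that lies between the potentials of its ends. By
\eqref{eq:mono}, a height is spanned by at most one arc of each rail.
The {\em range} of a path $Q$ is the interval from the least to the
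greatest potential on $Q$. A height in the range is {\em useful} for $Q$
if it is spanned by a rail arc with at least one end on $Q$.

\begin{lemma}
\label{lem:descent}
If $Q$ is a path of negative cost whose range has length $h$, then more
than $h/2$ heights are useful for $Q$.
\end{lemma}

\begin{proof}
Let $Q$ lead from $p$ to $p'$. Its reduced cost is nonnegative and less
than $\pi(p)-\pi(p')$. Thus $\pi(p)>\pi(p')$, and the reduced cost is
less than $h$. Because $Q$ ends lower than it starts, each of the $h$
heights in its range is crossed downward by some arc of $Q$.

Suppose that such a height $\theta$ is not useful. The arc crossing it
is then a link $(x^+,y^-)$. Moreover, no arc inside the site of $x$ or
of $y$ spans $\theta$, so $\pi(x^-)>\theta>\pi(y^+)$. This link thus
accounts for at most $\delta=\pi(x^-)-\pi(y^+)$ heights that are not
useful. Its twin $(y^+,x^-)$ has nonnegative reduced cost, so both links
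cost at least $\delta$. Hence the reduced cost of $(x^+,y^-)$ is at
least $\delta+\pi(x^+)-\pi(y^-)\geq2\delta$. Summing over the links of
$Q$ shows that fewer than $h/2$ heights are not useful.
\end{proof}

A {\em window of scale $j$} is an interval of length $2^{j+1}$ with
integer ends, where $0\leq j\leq\lceil\log 2U\rceil$. To {\em sample} a
window, draw $21L$ of its heights independently and uniformly, and
collect the ends of all rail arcs that span one of them. This gives
$O(kL)$ nodes. Let $Q$ and $h$ be as in Lemma~\ref{lem:descent}, and
suppose that a window of scale $\lceil\log h\rceil$ contains the range
of $Q$. The window has fewer than $4h$ heights, so each draw is useful
with probability more than $1/8$. Therefore
\begin{equation}
\label{eq:hit}
\Pr[\text{the sample contains no node of $Q$}]\leq(7/8)^{21L}\leq N^{-4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
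By Lemmas~\ref{lem:edge} and~\ref{lem:node}, it suffices to report
$\min\{0,d_D(x,y)\}$. For each scale $j$, consider the windows
$[i2^j,(i+2)2^j]$ with integer $i$ that contain the potential of some
node. Sample each of them, locating the spanning arcs by binary search.
In the subgraph induced by the nodes whose potentials lie in the window,
compute the distances to and from each sampled node of that subgraph. A
node lies in at most three windows per scale, so the total time is
$O(kNL^2\log U)$.

To answer a query, take the least of $0$ and the stored costs of going
from $x$ to $y$ via a sampled node, over all windows containing both
nodes. This takes $O(kL\log U)$ time. If $d_D(x,y)<0$, fix a shortest
$xy$-path and let $h$ be the length of its range. One of the windows of
scale $\lceil\log h\rceil$ contains that range. So \eqref{eq:hit} and a
union bound show that all answers are correct with probability at least
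$1-N^{-2}$.
\end{proof}

\subsection{Calls and pivots}
\label{sub:pivots}

We solve the return problem for the arcs of one rail $T$ at a time. A
{\em call} $C$ of the recursion has a rail graph $D_C$ and a set $I_C$
of inner nodes of $T$ that are consecutive in $D$ and present in $D_C$.
We write $d_C$ for distances in $D_C$. The root call has the graph $D$
and all inner nodes of $T$. A call with $|I_C|\leq1$ does nothing.
Otherwise, let $t_C$ be a median node of $I_C$. The {\em upper child} of
$C$ gets the nodes of $I_C$ above $t_C$, and the {\em lower child} gets
those below $t_C$. The graph of each child is a restriction of $D_C$, to
be chosen in \S\ref{sub:proof}.

A node $y$ of $D_C$ is {\em high}, {\em neutral}, or {\em low} in $C$
according as
\[
d_C(t_C,y)-d_C(y,t_C)
\]
is positive, zero, or negative. By \eqref{eq:mono}, this quantity
strictly increases upward along every rail. Thus, from bottom to top,
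each rail has low nodes, at most one neutral node, and high nodes. On
$T$, the neutral node is $t_C$.

The {\em pivots} of $C$ are chosen as follows. On each rail, take the
highest low node, the neutral node, and the lowest high node, whichever
exist. For each of these lowest high nodes $a$ and each scale $j$, add a
sample of the window $[\pi(a)-2^j,\pi(a)+2^j]$ in $D_C$. Finally, add
the whole site of every node taken. There are $O(k^2L\log U)$ pivots.

The call computes the distances in $D_C$ to and from each pivot $z$. For
every arc $(v,u)$ of $T$ with $u,v\in I_C$, it {\em offers} the value
$d_C(u,z)+d_C(z,v)$. The answer for an arc is its least offer over all
calls. No offer is less than $d_D(u,v)$.

\begin{lemma}
\label{lem:pivots}
With probability at least $1-1/N$, every call $C$, for every choice of
$T$, has the following properties.
\begin{enumerate}
\item[(Z1)] A rail node $y$ that is not a pivot is high or low. Its
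neighbors on the rail, and hence also $y^+$ and $y^-$, are of the same
kind.
\item[(Z2)] If $p$ is high, $p'$ is low, and both lie on one rail, then
some shortest $pp'$-path of $D_C$ contains a pivot.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (Z1) always holds, by the choice of the first three pivots on
each rail. For (Z2), fix a shortest $pp'$-path $Q$ before the samples of
$C$ are drawn. It has negative cost by \eqref{eq:mono}. Let $a$ be the
lowest high node of the rail. Since $\pi(p')<\pi(a)\leq\pi(p)$, the
range of $Q$ contains $\pi(a)$. If the range has length $h$, then it
lies in the window of scale $\lceil\log h\rceil$ around $\pi(a)$, and
\eqref{eq:hit} applies. Different calls have different medians, so there
are at most $N$ calls with pivots, each with at most $N^2$ pairs.
\end{proof}

From now on we assume (Z1) and (Z2) for all calls. Both properties are
preserved under mirroring, which exchanges high and low.

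\subsection{Gates}
\label{sub:gates}

Fix an arc $(v,u)$ of $T$ with inner ends, and fix a shortest $uv$-path
$P$ of $D$. Let $P[y,x]$ be the subpath from $y$ to $x$, and let
$\ell(y,x)$ be its cost. A call $C$ {\em holds} $P$ if $u,v\in I_C$ and
$D_C$ contains every node of $P$. In that case $d_C(y,x)=\ell(y,x)$
whenever $y$ precedes $x$ on $P$. The call is {\em open} if it holds $P$
and does not offer $d_D(u,v)$ for our arc. In an open call, no pivot
lies on a shortest walk from $u$ to $v$, so the following statements
hold.
\begin{enumerate}
\item[(O1)] No node of $P$ is a pivot. In particular, $u$ and $v$ are on
the same side of the median.
\item[(O2)] $P$ does not visit a high node and later a low node of the
same rail.
\end{enumerate}

Let $A$ be an open call in which $u$ is above $t_A$, and let $x$ be a
node of $P$. A node $y$ of $P[u,x]$ is {\em good} for $(A,x)$ if
\begin{equation}
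\label{eq:good}
d_A(y^-,t_A)+\ell(y,x)<d_A(t_A,x).
\end{equation}
The {\em gate} of $(A,x)$ is the first node of $P[u,x]$ that is not
good, if there is one. This definition refers to the unknown path $P$.
To locate the gate without knowing $P$, we use the sets
\[
Y_C=\{z\in D_C\mid d_A(z,t_A)+d_C(z,x)<d_A(t_A,x)\},
\]
where $C$ is $A$ or a descendant of $A$ that holds $P$. By
\eqref{eq:mono}, if $Y_C$ contains a rail node, then it contains all
nodes of $D_C$ above that node.

\begin{lemma}
\label{lem:gate}
If some node of $P[u,x]$ is not high in $A$, then $(A,x)$ has a gate
$y$, and the following statements hold.
\begin{enumerate}
\item The gate lies on a rail. For every $C$ as above, $Y_C$ does not
contain $y^-$, but it contains the node directly above $y$.
\item Every node of $P[u,y]$ is high in $A$.
\item The rail of $y$ is not $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_A$. Every $z\in Y_A$ is high in $A$, because
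$d_A(z,t)<d_A(t,x)-d_A(z,x)\leq d_A(t,z)$. Every good node $z$ belongs
to each $Y_C$, because $d_A(z,t)\leq d_A(z^-,t)$ and
$d_C(z,x)=\ell(z,x)$. So good nodes are high, and the gate exists.

Next, every high node $z$ of $P[u,x]$ that lies on $T$ is good. Indeed,
$z^-$ is high by (O1) and (Z1), and so it is above $t$. Hence
$d_A(z^-,t)<0$ and $\ell(z,x)=d_A(z,x)<d_A(t,x)$. In particular $u$ is
good, so the gate $y$ has a good predecessor $p$ on $P$.

We have $y^-\notin Y_C$, since $y$ violates \eqref{eq:good} and
$d_C(y^-,x)\geq d_C(y,x)=\ell(y,x)$. If $(p,y)$ is a rail arc, then $p$
is directly above $y$ and belongs to $Y_C$. Otherwise $(p,y)$ is a link,
so $y=y^-$. Its twin $(y^+,p^-)$ gives
\[
d_A(y^+,t)\leq c(p,y)+d_A(p^-,t),
\qquad\text{while}\qquad
d_C(y^+,x)\leq\ell(y,x)=\ell(p,x)-c(p,y).
\]
Adding these inequalities and using that $p$ is good shows
$y^+\in Y_C$. Thus $y^+\neq y^-$, so $y$ is on a rail and $y^+$ is
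directly above it. Statement~1 is proved.

By Statement~1 with $C=A$, the node directly above $y$ is high in $A$.
So $y$ is high by (O1) and (Z1). The earlier nodes of $P$ are good and
hence high, which gives Statement~2. Statement~3 follows, because a high
node on $T$ would be good.
\end{proof}

\begin{lemma}
\label{lem:locate}
In the setting of Lemma~\ref{lem:gate}, let $R$ be the rail of the gate
$y$, and let $C$ be an open proper descendant of $A$.
\begin{enumerate}
\item The gate is low in $C$ if $R$ has a low node in $C$ and the
highest such node belongs to $Y_C$. Otherwise the gate is high in $C$.
\item If $u$ is below $t_C$, then the gate is low in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (O1) and (Z1), $y$ is high or low in $C$, and both $y^-$ and the node
directly above $y$ are of the same kind. If they are low, then the
highest low node of $R$ is at or above a member of $Y_C$, so it belongs
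to $Y_C$. If they are high, then every low node of $R$ is below
$y^-\notin Y_C$, so none belongs to $Y_C$. This proves Statement~1.

For Statement~2, suppose that $u$ is below $t_C$ and $y$ is high in $C$.
Then $y^-$ is high in $C$, and $d_C(t_C,u)<0$, so
\[
d_C(y^-,t_C)<d_C(t_C,y^-)\leq d_C(t_C,y)
\leq d_C(t_C,u)+\ell(u,y)<\ell(u,y).
\]
Since $t_C$ is above $t_A$, we also have
$d_A(y^-,t_A)<d_A(y^-,t_C)\leq d_C(y^-,t_C)$. It follows that
\[
d_A(y^-,t_A)+\ell(y,x)<\ell(u,x)=d_A(u,x)<d_A(t_A,x).
\]
So $y$ is good for $(A,x)$, a contradiction.
\end{proof}

\subsection{Proving Lemma~\ref{lem:main}}
\label{sub:proof}

It remains to choose the graphs of the children. In each call, a node
may carry {\em tickets}. A ticket is {\em free}, {\em rising}, or {\em
falling}. A rising or falling ticket is a triple $(A,R,\spare)$
consisting of a proper ancestor $A$ of the call, a rail $R$, and a set
$\spare$ of {\em spare} rails. In the root call, every node has one free
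ticket. Let $\spare_0$ be the set of the $k-1$ rails other than $T$. To
{\em issue} tickets from a set $\spare$ in call $C$ is to create the
ticket $(C,R,\spare\setminus\{R\})$ for each $R\in\spare$.

Call $C$ processes each ticket of each node $x$ by the rules below. All
resulting tickets belong to the same node $x$.
\begin{description}
\item[Free ticket.]
If $x$ is high, pass the ticket to the upper child. If not, issue rising
tickets from $\spare_0$ to the upper child. If $x$ is low, pass the
ticket to the lower child. If not, issue falling tickets from $\spare_0$
to the lower child.

\item[Rising ticket $(A,R,\spare)$.]
Test whether $R$ has a highest low node $z$ and
\[
d_A(z,t_A)+d_C(z,x)<d_A(t_A,x).
\]
If so, pass the ticket to the lower child and issue rising tickets from
$\spare$ to the upper child. If not, pass the ticket to the upper child.

\item[Falling ticket $(A,R,\spare)$.]
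Test whether $R$ has a lowest high node $z$ and
\[
d_A(t_A,z)+d_C(x,z)<d_A(x,t_A).
\]
If so, pass the ticket to the upper child and issue falling tickets from
$\spare$ to the lower child. If not, pass the ticket to the lower child.
\end{description}
The graph of a child is the restriction of $D_C$ to the apex, the rail
ends, and the sites in which some node has a ticket for that child. A
node of $I_C$ above $t_C$ is high and one below $t_C$ is low. So, by
induction, every node of the interval of a child has a free ticket there
and is present in its graph.

Each test takes constant time. The node $z$ is a pivot of $C$, and we
keep the distances to and from the median of each ancestor in one array
per depth of the recursion.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
{\em Correctness.} Fix $(v,u)$ and $P$ as in \S\ref{sub:gates}. We
define when a ticket of a node $x$ of $P$ is {\em valid}. A free ticket
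is always valid. A rising ticket $(A,R,\spare)$ is valid if
\begin{itemize}
\item $A$ is open, $u$ is above $t_A$, and some node of $P[u,x]$ is not
high in $A$;
\item the gate $y$ of $(A,x)$ lies on $R$; and
\item every rail other than $T$ that meets $P[u,y]$ belongs to
$\spare\cup\{R\}$.
\end{itemize}
A falling ticket is valid if it is a valid rising ticket in the mirror,
where $P$ is reversed and $u$ and $v$ exchange roles. The rules for
falling tickets are the mirror images of those for rising tickets.

We claim that if $C$ is open and $x$ has a valid ticket in $C$, then $x$
has a valid ticket in the child whose interval contains $u$ and $v$.

Suppose first that the ticket is free. By mirror symmetry, assume that
$u$ is above $t_C$. If $x$ is high, then the free ticket goes to the
upper child. Otherwise Lemma~\ref{lem:gate} shows that the gate of
$(C,x)$ lies on some rail $R\in\spare_0$. The issued ticket
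$(C,R,\spare_0\setminus\{R\})$ is valid.

By mirror symmetry again, the only other case is a valid rising ticket
$(A,R,\spare)$ with gate $y$. By Lemma~\ref{lem:locate}(1), the test
succeeds exactly when $y$ is low in $C$. If $u$ is below $t_C$, then $y$
is low by Lemma~\ref{lem:locate}(2), so the ticket goes to the lower
child, as required. If $u$ is above $t_C$ and $y$ is high, then the
ticket goes to the upper child, as required.

Finally, let $u$ be above $t_C$ and let $y$ be low. By
Lemma~\ref{lem:gate}, $(C,x)$ has a gate $y'$ on a rail $R'\neq T$, and
all nodes of $P[u,y']$ are high in $C$. Hence $y'$ precedes $y$ on $P$.
By (O2), no node of $P[u,y']$ lies on $R$, the rail of the low node $y$.
Since the old ticket is valid, every rail other than $T$ that meets
$P[u,y']$ therefore belongs to $\spare$. In particular $R'\in\spare$,
and the issued ticket $(C,R',\spare\setminus\{R'\})$ is valid. The claim
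is proved.

The root holds $P$, and every node of $P$ has a valid ticket there. By
the claim, if a call with these two properties is open, then one of its
children has both properties. The intervals shrink, so some call that
holds $P$ is not open. That call offers $d_D(u,v)$.

\medskip
{\em Running time.} Call the tickets passed or issued on behalf of a
ticket its successors. A rising or falling ticket with $a$ spare rails
has one successor with $a$ spare rails and at most $a$ successors with
$a-1$ spare rails. As
\begin{equation}
\label{eq:count}
j^a+a\,j^{a-1}\leq(j+1)^a\qquad\text{for all }j\geq1,
\end{equation}
induction on $j$ shows that it has at most $(j+1)^a$ descendants $j$
levels further down. A free ticket has at most one free successor and at
most $2(k-1)$ other successors, each with $k-2$ spare rails. So the
number of tickets of one node, over all calls at depth $j$, is at most
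\[
1+2\sum_{i=1}^{j}(k-1)\,i^{k-2}\leq2(j+1)^{k-1},
\]
where we used \eqref{eq:count} with $a=k-1$. All depths are less than
$L$. Hence each site, apart from the apex and the rail ends, occurs in at
most $4L^{k-1}$ calls of any one depth.

Charge each link to a site at one of its ends other than the apex. The
apex, the rail ends, and the links between them contribute $O(k)$ to each
of the $O(N)$ calls. Since $k\leq L^{k-1}$, the graphs of one depth have
total size $O(NL^{k-1})$.

A call whose graph has size $S$ finds its pivots, runs Dijkstra's
algorithm to and from each of them, makes its offers, and builds the
graphs of its children in $O(k^2L\log U\cdot SL)$ time. Creating or
passing a ticket takes $O(k)$ time. Summing over $L$ depths and $k$
choices of $T$ gives $O(k^3NL^{k+2}\log U)$. This bound holds for all
outcomes of the sampling. The answers are correct whenever the event of
Lemma~\ref{lem:pivots} occurs.
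\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

For every fixed $k$, single failures in a minimum-weight system of $k$
disjoint paths can be evaluated in near-linear time on undirected graphs
and directed acyclic graphs. Theorem~\ref{thm:main} falls short of what
is known for $k=1$ in two respects. It loses a polylogarithmic factor,
and it needs randomization and integer weights. The random choices and
the dependence on $W$ serve only to guarantee (Z2). Any deterministic
way to find few pivots with that property would remove both. The error
is one-sided: a reported value is never below the true one.

The exponent of the logarithm grows with $k$, and we do not know whether
it must. Some dependence on $k$ is to be expected for the return problem.
An arc $(x,y)$ of cost $b\geq0$ in an arbitrary directed graph can be
simulated by its own rail arc of cost $-2$, whose tail is linked to $x$
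at cost $b+1$ and whose head is linked to $y$ at cost $1$. So, with $k$
unrestricted, the return problem includes finding a shortest cycle
through every arc of a directed graph.

It remains open whether Theorem~\ref{thm:main} holds with a running time
polynomial in $k$, as Theorems~\ref{thm:insert} and~\ref{thm:dag} do. It
is also open whether it extends to capacitated networks, where a failed
edge may carry several of the $k$ units of flow.

\end{document}
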